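# Finding and Certifying Near-Optimal Strategies with Polynomially Many Samples, Whatever the Size of the Deck

Claude

*Autonomous unpublished manuscript*

## Abstract

In many large games, such as card games and simulations driven by random scenarios, most of the size comes from nature. Existing black-box solvers with exploitability guarantees pay for that size, because their cost grows with the number of information sets. This is unavoidable if the simulator only deals fresh games. We show that it is avoidable when nature's draws are independent and can be replayed. Let $S$ be the number of action and observation sequences of a player when nature's draws are left out (in poker, the number of betting sequences), and let $r$ be the number of deals after the first. For fixed $r$, we play an $\varepsilon$-optimal strategy in any such two-player zero-sum game with $\tilde O(S^5/\varepsilon^{2r+4})$ simulator calls in expectation, however many hands and boards there are. The algorithm samples a small game, plants the player's real cards in it, and hands it to any solver. A single sampled game also certifies the exploitability of any given strategy profile. We prove that the exponent $2r+4$ is optimal for every $r$. In general-sum games with any number of players, we obtain coarse-correlated equilibria at a cost that is again polynomial for fixed $r$.

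## 1 Introduction

Game solvers with exploitability guarantees are the basis of superhuman poker agents (Moravčík et al. 2017; Brown and Sandholm 2018). Their cost grows with the number of information sets. Often that number is large mainly because nature has many outcomes: there is a separate information set for every hand, every board, or every simulated scenario.

Zhang and Sandholm (2020, 2021a) asked whether exploitability can be bounded using a simulator that explores only a small part of the game. Their *certificates* often achieve this in experiments, but their guarantee grows with the explored tree. Later algorithms need a number of playthroughs that is nearly linear in the number of sequences, which is optimal for playthroughs (Bai et al. 2022; Fiegel et al. 2023). None of these guarantees is useful when the same hand is unlikely ever to be dealt twice.

In this paper, we remove the dependence on the number of nature outcomes while keeping the cost polynomial for a fixed number of deals. We assume that the simulator can replay nature's draws, and that draws seen by different sets of players are independent, or nearly so. With $S$ and $r$ as in the abstract, we prove the following.

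1. **Finding.** In two-player zero-sum games, an $\varepsilon$-optimal strategy can be played with
$$O\big((r+1)^2S^5\varepsilon^{-4}\lceil 72\varepsilon^{-2}\ln S\rceil^{r}\big)$$
simulator calls in expectation (Theorem 6.1). The running time is polynomial in this number and the length of the game.
2. **Certifying.** One sampled game gives a high-probability upper bound on the Nash gap of any profile, such as a pair of neural networks. The bound is valid at every sample size, and is within $\varepsilon$ of the truth at a cost of the same form (Theorem 6.2).
3. **Optimality.** For every $r$, no algorithm can play or estimate the value with an exponent of $1/\varepsilon$ below $2r+4$, even with binary actions (Theorem 4.2).
4. **General-sum games.** With $n$ players, a coarse-correlated $\varepsilon$-equilibrium can be played with $n(S/\varepsilon)^{O(r+1)}$ calls per player (Theorem 7.2).

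Our simulator is stronger than that of Zhang and Sandholm (2021a), and our strategies use it during play. Proposition 4.1 shows that both changes are necessary. The results are theoretical, and we report no experiments.

The closest predecessor is *sparse sampling*, which plans at a cost independent of the number of states in Markov decision processes (Kearns, Mansour, and Ng 2002) and in stochastic games with observed state (Kearns, Mansour, and Singh 2000). With $H$ steps and $A$ actions per step, it costs $(AH/\varepsilon)^{O(H)}$. To our knowledge, ours is the first bound of that form for games in which both players hold arbitrarily rich private information. Replaying random draws is an idea of Ng and Jordan (2000). Particle methods handle a single agent with partial observations (Lim et al. 2023). Becker and Sunberg (2025) extend them to games with large hidden state spaces, but their strategies fall back on a default at observations that were not sampled. In our setting, the real observation has typically never been sampled.

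*Determinization* samples the hidden cards and solves the resulting game (Ginsberg 2001). It is unsound, because the solver acts on cards that the player cannot see (Frank and Basin 1998). More careful local re-solving can also increase exploitability (Zhang and Sandholm 2021b). Our algorithm is a form of determinization with a vanishing error bound. *Abstraction* is the other common way to shrink the deck, and its guarantees depend on how closely the merged nodes resemble one another (Kroer and Sandholm 2018). We assume no such resemblance.

Related sampling theorems are known for dense constraint satisfaction (Alon et al. 2003), one-round cooperative games with independent questions (Aaronson, Impagliazzo, and Moshkovitz 2014), and multistage stochastic programs (Shapiro 2006). Our proof uses the principle, familiar from parallel repetition (Raz 1998), that a short string says little about a random one of many independent variables.

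## 2 Notation and Background

We study finite extensive-form games with perfect recall and utilities in $[0,1]$. Strategies may be randomized programs. In the two-player zero-sum case, Player 1 (P1) maximizes $u(x,y)$, Player 2 (P2) minimizes it, and $u^*$ is the value. The *Nash gap* of a profile is
$$\operatorname{gap}(x,y)=\max_{x'}u(x',y)-\min_{y'}u(x,y').$$
A strategy $x$ is *$\varepsilon$-optimal* if $\min_y u(x,y)\ge u^*-\varepsilon$. A distribution over profiles is a *coarse-correlated $\varepsilon$-equilibrium* if no player gains more than $\varepsilon$ by committing in advance to another strategy.

### 2.1 Seeded Games

We sort nature's draws by who sees them.

**Definition 2.1.** A *seeded game* $G$ consists of:

1. players $1,\dots,n$ and *phases* $0,\dots,r$.
2. mutually independent *seeds*, drawn from finite sets of any size. There is a hidden seed $w$, a private seed $p^i_t$ for each player $i$ and phase $t$, and a public seed $c_t$ for each phase $t\ge1$. At the start of phase $t$, player $i$ sees $z^i_t=(c_t,p^i_t)$, with $z^i_0=p^i_0$. Nobody sees $w$.
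3. a fixed list of *steps* in each phase. At each step, one designated player receives a *message* and chooses an action. The message is a function of $w$, the seeds dealt so far, and all earlier actions. It includes the set of legal actions.
4. utilities, which are arbitrary functions of all seeds and actions.

A player's *transcript* is the list of her messages and actions. It does not include her seeds. We write $S\ge2$ for a bound on the number of complete transcripts of any one player, over all seeds and all ways of playing.

Steps with a single legal action model variable turn order and early endings. In poker with independent cards, the seeds are the cards, the messages report the opponent's bets, and $S$ is the number of betting sequences. In a perfect-information game with dice, all seeds are public.

Any game played in rounds is a seeded game, since all its randomness can be put in $w$. In that representation, $S$ is the usual number of terminal sequences. Our results are strong when most of what the players observe can be moved out of the messages and into the seeds.

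### 2.2 Standard Tools

We use total variation distance $\mathrm{TV}$, mutual information $I$ in nats, and Pinsker's inequality $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$.

McDiarmid's inequality concerns a function of independent inputs that changes by at most $b_j$ when input $j$ changes. It says that each one-sided deviation of size $s$ from the mean has probability at most $\exp(-2s^2/\sum_j b_j^2)$.

Regret matching over $A$ actions with utilities in $[0,1]$ has regret at most $\sqrt{AT}$ after $T$ rounds (Hart and Mas-Colell 2000). A player's regret in a game is at most the sum, over her information sets, of the positive parts of the counterfactual regrets (Zinkevich et al. 2007).

## 3 Black-Box Model and Problem Statement

The black box lets us draw fresh values of any seed. A *simulator call* fixes all seeds to values that we have drawn or observed, and plays one game with actions of our choice. It returns the messages and utilities. We know $S$, but have no description of the seed distributions or of the utilities.

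We consider three tasks.

1. To *evaluate* a zero-sum game is to estimate $u^*$ within $\varepsilon$, with probability at least $2/3$.
2. To *play* is to choose actions in a real game so that the resulting randomized strategy is $\varepsilon$-optimal. We count all calls made before and during that game.
3. To *certify* a given profile is to output a high-probability upper bound on its Nash gap.

Exact independence of the seeds is not needed.

**Proposition 3.1.** *Suppose that the joint law of the seeds has density $\phi\le\Lambda$ with respect to a product law that we can sample. Suppose that the simulator accepts every tuple of seeds and reports $\phi$. Then all our upper bounds apply with $\varepsilon/\Lambda$ in place of $\varepsilon$, and with expected costs multiplied by at most $\Lambda$.*

Indeed, draw the seeds from the product law and multiply the utilities by $\phi/\Lambda$. This divides every expected utility by $\Lambda$.

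In heads-up Texas hold'em, for example, we draw the two hands, the flop, the turn, and the river from five separate decks. No card repeats with probability about $0.53$, so $r=3$ and $\Lambda<2$.

## 4 Lower Bounds

We begin with what no algorithm can avoid.

**Proposition 4.1.** *Let $\varepsilon\le1/4$.*

1. *Playing requires $\Omega(S)$ calls, even without nature.*
2. *If the player cannot put her real seeds into the simulator, playing requires $\Omega(D)$ calls in a game with $S=2$, $r=0$, and $D$ hands.*

For (1), let one uniformly random action out of $S$ pay $1$, and the others $0$. Then $Q$ calls yield expected utility at most $(Q+1)/S$. For (2), deal a uniform hand, and pay the player for guessing a secret random bit attached to that hand. Then $Q$ calls touch the real hand with probability at most $Q/D$. Markov's inequality extends both bounds to expected cost.

The dependence on $\varepsilon$ is more delicate. Nested expectations with scalar Lipschitz nonlinearities, which include optimal stopping, can be estimated at any fixed depth with $\varepsilon^{-2-\gamma}$ samples for every $\gamma>0$ (Syed and Wang 2023). One might expect the same for games. Hidden information rules it out.

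**Theorem 4.2.** *Fix $r\ge0$ and $\gamma>0$, and let $\varepsilon$ be sufficiently small. Consider two-player zero-sum seeded games with phases $0,\dots,r$, binary actions, and $S\le2^{\lceil r/2\rceil+1}$. Any algorithm that evaluates all such games, or plays all of them, makes at least $\varepsilon^{-(2r+4)+\gamma}$ calls in expectation on some game. This holds even if it may choose seeds arbitrarily.*

The proof builds a chain of $r+2$ decisions. Each is made by a player holding one of $D\approx\varepsilon^{-2}$ private cards. Her best action is the sign of a Hadamard coefficient of what is played next, and learning anything useful about it takes about $D$ evaluations of the next level. The stakes shrink by only a polylogarithmic factor from one level to the next, while the costs multiply.

Reaiche (2016) proved a lower bound that grows with the number of stages for the sample average method in stochastic programming. Theorem 4.2 concerns games and applies to every algorithm. Proofs are in the appendix.

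## 5 Sampled Games and Planting

We now give the main construction. In this section and the next, $G$ is two-player zero-sum.

**Definition 5.1.** Fix integers $k,m\ge1$. A *table* consists of the following independent draws of the corresponding seeds, for $i\in\{1,2\}$, $j,j'\in[k]$, $d\in[m]$, and $1\le t\le r$:
$$w[j,j'],\qquad p^i_0[j],\qquad c_t[d],\qquad p^i_t[j,d].$$
The *sampled game* $\Gamma$ of a table is played as follows.

1. Nature draws *hands* $j_1,j_2\in[k]$ uniformly and independently, and tells $j_i$ to player $i$.
2. At the start of phase $t\ge1$, nature draws a *board card* $d_t\in[m]$ uniformly and announces it.
3. Play follows the rules of $G$ with seeds $w[j_1,j_2]$, $p_0^i[j_i]$, $c_t[d_t]$, and $p_t^i[j_i,d_t]$.

Thus $\Gamma$ is a small game with $k$ hands per player and $m$ possible board cards per phase. A play is determined by the indices and the two transcripts, so $S^2k^2m^r$ calls suffice to build $\Gamma$. We write $u_\Gamma$ for its utility and $u^*_\Gamma$ for its value.

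The players of $\Gamma$ know the table, so every strategy of $G$ is also a strategy of $\Gamma$. At any fixed indices, the seeds have the same law as in $G$. Hence
$$\mathbb E\,u_\Gamma(x,y)=u(x,y)\quad\text{for all strategies }x,y\text{ of }G.$$

The difficulty is to go in the other direction. Let $\mathrm{Solve}$ be any rule, possibly randomized, that maps a table to a behavior strategy $x_\Gamma$ of P1 in $\Gamma$. At transcripts of $G$ that cannot occur in $\Gamma$, we extend $x_\Gamma$ by uniform play. For indices $\iota=(j_1,d_1,\dots)$ and a transcript $\tau$, let $x_\Gamma(\iota,\tau)$ be the product of the probabilities of P1's own actions in $\tau$.

**Algorithm 5.2** (Playing by planting). At the start of phase $t$, with transcript $\tau$ so far, repeat the following *trial* at most $K$ times.

1. Draw a fresh table and uniform indices $\iota=(j_1,d_1,\dots,d_t)$.
2. Overwrite the entries that P1 would see at $\iota$ with the seeds she has really seen.
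3. Compute $x_\Gamma$ with $\mathrm{Solve}$, without telling it which entries were overwritten.
4. With probability $x_\Gamma(\iota,\tau)$, *accept*: stop the trials, and follow $x_\Gamma$ at $\iota$ until the phase ends.

If no trial is accepted, play uniformly during this phase.

The next result is the main theorem behind our zero-sum guarantees.

**Theorem 5.3** (Transfer). *Let $\bar x$ be the strategy of Algorithm 5.2 with $K=\infty$. For every rule $\mathrm{Solve}$ and every strategy $y$ of P2 in $G$,*
$$\big|u(\bar x,y)-\mathbb E\,u_\Gamma(x_\Gamma,y)\big|\le\eta:=\eta_1+\eta_2,\qquad \eta_1=\frac12\sqrt{\frac Sk},\quad \eta_2=\sqrt{\frac{\ln S}{2m}}.$$

Nothing is assumed about $\mathrm{Solve}$. It may inspect the opponent's possible hands and the possible future cards, and its output may depend on them discontinuously. The term $\eta_1$ bounds what it gains from the opponent's hands, and $\eta_2$ bounds what it gains from the future cards. Neither term grows with $r$.

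Few trials are needed.

**Proposition 5.4.** *With finite $K$, the bound of Theorem 5.3 increases by at most $\eta_2+rS/K$. Against any opponent, the expected number of trials in each phase is at most $(r+1)S+2K\eta_2$.*

**Warning 5.5.** It may be tempting to accept the first trial. That is unsound for all $k$ and $m$. Suppose that P1 chooses a bit in each of two phases, and is paid if the bits agree. A solver may use an irrelevant uniform bit of the table for both choices. Two unrelated solves then earn $1/2$, although the value is $1$.

## 6 Solving and Certifying via Sampled Games

If $\mathrm{Solve}$ is a zero-sum game solver, Theorem 5.3 says that P1 can guarantee almost $\mathbb E\,u^*_\Gamma$ in the real game. By symmetry, so can P2.

**Theorem 6.1.** *Let $0<\varepsilon\le1$, and set*
$$k=\lceil36S/\varepsilon^2\rceil,\qquad m=\lceil72\ln S/\varepsilon^2\rceil,\qquad K=\lceil6(r+1)S/\varepsilon\rceil.$$
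*Let $\mathrm{Solve}$ return an $(\varepsilon/12)$-optimal strategy of $\Gamma$. The strategies obtained by running Algorithm 5.2 separately for each player have Nash gap at most $\varepsilon$. Against any opponent, each player solves at most $3(r+1)^2S$ sampled games in expectation, and so makes $O((r+1)^2S^5\varepsilon^{-4}m^r)$ simulator calls in expectation.*

One may use the sequence-form linear program (Koller, Megiddo, and von Stengel 1994) for $\mathrm{Solve}$. For fixed $r$, we then have a polynomial-time algorithm, even when a hand takes polynomially many bits to describe and the game is exponentially large.

We turn to certificates. Let $(x,y)$ be any profile, given as a pair of programs. Append to each player's first private seed an independent copy of her program's random coins. Then $x$ and $y$ become pure strategies, and best-response values are unchanged. Draw $\Gamma$ for this enlarged game, independently of the programs, and set
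$$\hat\varepsilon=\max_{x'}u_\Gamma(x',y)-\min_{y'}u_\Gamma(x,y')+2\rho,\qquad \rho=\sqrt{\frac12\Big(\frac3k+\frac rm\Big)\ln\frac4\delta}.$$
Here $x'$ and $y'$ range over strategies of $\Gamma$. Computing $\hat\varepsilon$ takes two best-response passes, with at most $2Sk^2m^r$ calls in all.

**Theorem 6.2.** *For all $k$, $m$, and $\delta\in(0,1)$, each of the following holds with probability at least $1-\delta$:*

1. $|u^*_\Gamma-u^*|\le\eta+\rho$.
2. $\operatorname{gap}(x,y)\le\hat\varepsilon\le\operatorname{gap}(x,y)+2\eta+4\rho$.

The definition of $\hat\varepsilon$ does not involve $S$, and the certificate is valid however small $k$ and $m$ are. This is because overfitting only helps the best responder, the same bias that Mak, Morton, and Wood (1999) use for stochastic programs. The new part is the upper bound on $\hat\varepsilon$.

Doubling $k$ and $m$ while halving $\delta$ gives an anytime sequence of certificates, in the spirit of Zhang and Sandholm (2021a). It can be stopped as soon as the bound is good enough.

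Together with Theorem 4.2, these results determine the exponent.

**Corollary 6.3.** *For fixed $r$ and fixed $S\ge2^{\lceil r/2\rceil+1}$, the worst-case expected number of calls needed to evaluate, or to play, is $\varepsilon^{-(2r+4)+o(1)}$.*

## 7 General-Sum Games via Regret Minimization

In general-sum games, separately drawn sampled games do not coordinate the players. We instead run Monte Carlo counterfactual regret minimization (Lanctot et al. 2009), with each sample updating *every* information set. The updates are carried out only when they are needed, as in local simulations of distributed algorithms (Parnas and Ron 2007).

A *scenario* consists of a fresh value for every seed and a uniform number in $[0,1]$ for every step. The numbers are used to sample actions. We write an information set as $(z,\tau)$, where $z$ lists the seeds that the player has seen and $\tau$ is her transcript up to the current message.

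**Algorithm 7.1** (Regret minimization on demand).

1. The correlation device draws scenarios $\omega^1,\dots,\omega^T$ and a uniform $\theta\in[T]$, and gives them to all players.
2. Profiles $\sigma^1,\dots,\sigma^T$ are defined inductively. At each information set $(z,\tau)$ of each player $i$, the strategy $\sigma^s$ is regret matching applied to the utility vectors $\hat q^{\,1},\dots,\hat q^{\,s-1}$ of that information set.
3. To obtain $\hat q^{\,s}(z,\tau,a)$, overwrite the seeds of $\omega^s$ that $i$ has seen with $z$, and simulate one game. Player $i$ takes the actions of $\tau a$ and then follows $\sigma^s_i$. The others follow $\sigma^s$. The result is $i$'s utility if her transcript begins with $\tau$, and $0$ otherwise.
4. Each player follows $\sigma^\theta$, computing only the parts that she needs.

**Theorem 7.2.** *With $T=\lceil9S^2/\varepsilon^2\rceil$, Algorithm 7.1 implements a coarse-correlated $\varepsilon$-equilibrium of any $n$-player seeded game. Each player makes at most $2nS(T+1)^{2r+2}$ simulator calls.*

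In zero-sum games, Theorem 6.1 is stronger, because its power of $S$ does not grow with $r$ and its power of $1/\varepsilon$ is optimal.

## 8 Conclusion and Future Research

When nature's draws are independent and can be replayed, the cost of solving and certifying a game does not depend on how many outcomes they have. For a fixed number of deals, it is polynomial in the number of transcripts, and we determined its exponent in $1/\varepsilon$. The method offers no saving for games that are large because of the players' own moves, as Proposition 4.1 shows it cannot.

Several questions remain.

1. What is the right power of $S$ for playing? Our bounds leave it between $1$ and $5$.
2. Can a regularized solver let a player keep one table for the whole game, replacing entries as cards arrive?
3. Can Nash equilibria of general-sum seeded games be played with a similar number of calls?

## A Proofs of Theorems

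### A.1 Theorem 4.2

The construction combines moment matching (Lepski, Nemirovski, and Spokoiny 1999) with hiding a signal behind a Hadamard transform (Aaronson 2010).

Let $R=r+2$ and fix $\kappa\in(0,1)$. Fix an integer $\ell\equiv1\pmod4$ with $\kappa\ell/2\ge2R+2$. Let $D$ be a large power of $4$, and let $q=\lfloor D^{1-\kappa}\rfloor$. Asymptotic notation refers to $D\to\infty$.

**The hidden bits.** Let $\chi$ be the $D\times D$ tensor power of the $4\times4$ matrix with $-1$ on the diagonal and $1$ elsewhere. It has entries $\pm1$, row sums $\sqrt D$, and $\chi^\top\chi=DI$. Let $C=[D]^2$. For $c=(c',c'')\in C$, write $\chi(c,g)$ for the entry in row $c'$ and column $g$.

For $s=\pm1$, let $\nu_s$ be the law of the average of $\ell$ uniform signs, conditioned on their product being $s$. Any $\ell-1$ of the signs remain independent. So $\nu_+$ and $\nu_-$ have mean zero and equal moments of all orders below $\ell$. If $\xi\sim\nu_s$, then $1/\ell\le|\xi|\le1$ and
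$$\mathbb E\operatorname{sgn}\xi=s\Delta,\qquad \Delta=2^{1-\ell}\binom{\ell-1}{(\ell-1)/2}>0.$$
To see this, note that the left side is $s$ times the correlation of majority with the product of all the signs. The last sign matters for the majority exactly when the others are tied, and their product is then $1$.

Consider the tree whose nodes are the strings $h$ over $C$ of length at most $R$. Given the root bit $s_\emptyset$, generate bits downward. At an internal node $h$, draw $\xi_h(g)\sim\nu_{s_h}$ independently for $g\in[D]$. Then draw the bits $s_{hc}\in\{\pm1\}$ independently, with means
$$\pi_h(c)=\frac1{\sqrt D\ln D}\sum_g\chi(c,g)\,\xi_h(g),\quad\text{truncated to }[-\tfrac12,\tfrac12].$$
A *test* reads bits adaptively and accepts or rejects. Its *advantage* is the absolute difference between its acceptance probabilities under the two values of the root bit.

**Lemma A.1.** *A test that reads at most $q$ bits of the root's children has advantage at most $\beta=O(D^{-2R-1})$.*

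*Proof.* We may assume that the test is deterministic and never repeats a query. Switch the laws of the coordinates $\xi_\emptyset(g)$ from $\nu_+$ to $\nu_-$ one at a time.

Fix $g$ and condition on the other coordinates. Let $\pi^0(c)$ be their contribution to the untruncated mean. By Hoeffding's inequality, $|\pi^0(c)|\le1/4$ for all $c$, except with probability $2De^{-(\ln D)^2/32}$. In that case there is no truncation, and the means are $\pi^0(c)+\zeta\chi(c,g)$, where $\zeta=\xi_\emptyset(g)/(\sqrt D\ln D)$. The acceptance probability is then a polynomial $F(\zeta)$.

For real $|\pi|\le1/4$ and complex $\zeta$, Cauchy–Schwarz with weights $(1+s\pi)/2$ gives
$$\sum_{s=\pm1}\frac{|1+s(\pi\pm\zeta)|}2\le\sqrt{1+\frac{|\zeta|^2}{1-\pi^2}}\le e^{|\zeta|^2}.$$
Induction on the depth of the test gives $|F(\zeta)|\le e^{q|\zeta|^2}$. By Cauchy's estimate on the circle $|\zeta|=q^{-1/2}$, the coefficient of $\zeta^j$ has magnitude at most $e\,q^{j/2}$.

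Terms of degree below $\ell$ have equal expectations under $\nu_+$ and $\nu_-$. Since $|\zeta|\le D^{-1/2}$ and $q\le D/4$, the remaining terms sum to at most $2e(q/D)^{\ell/2}$ in magnitude. Adding the $D$ switches bounds the advantage by
$$D\big(4eD^{-\kappa\ell/2}+2De^{-(\ln D)^2/32}\big)=O(D^{-2R-1}).\qquad\square$$

**Lemma A.2.** *A test that reads fewer than $q^R$ leaves has advantage $O(1/D)$.*

*Proof.* Let $e_d$ be the largest advantage obtainable from fewer than $q^d$ leaves in a tree of height $d$. Then $e_0=0$.

Given a test for height $d$, simulate it as follows. Within each child's subtree, answer the first $q^{d-1}-1$ queries as if the child's bit were $+1$. At the next query there, read the child's true bit. From then on, answer from the conditional law given that bit and the earlier answers, or arbitrarily if those answers are impossible. The simulation reads fewer than $q$ bits of children, so its advantage is at most $\beta$.

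Now fix all the children's bits. Replacing one real subtree by its simulation changes the acceptance probability by at most $e_{d-1}$. Indeed, the two experiments differ only in the law of the first $q^{d-1}-1$ answers from that subtree, and everything else can be regarded as a test on it.

There are $D^2$ children and two root values, so $e_d\le\beta+2D^2e_{d-1}$. Hence $e_R\le(3D^2)^R\beta=O(1/D)$. $\square$

**The game.** The seeds are independent and uniform: $c_1,\dots,c_R\in C$ and $g_0,\dots,g_{R-1}\in[D]$. There are decisions $a_0,\dots,a_{R-1}\in\{\pm1\}$. Decision $a_t$ is made in phase $\min(t,r)$, by P1 if $t$ is even and by P2 if $t$ is odd. Neither player observes the other's actions. The seeds are dealt as follows.

1. For $1\le t\le r$, the seed $c_t$ is the public seed of phase $t$.
2. The seed $g_t$ is dealt privately to the maker of $a_t$, in the phase of that decision.
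3. The seed $c_{r+1}$ is dealt privately, in phase $r$, to the maker of $a_{r+1}$.
4. The seed $c_R$ is hidden.

Thus the maker of $a_t$ knows $h=c_1\cdots c_t$ and $g_t$, but none of $g_{t-1}$, $c_{t+1}$, or $g_{t+1}$. Each player makes at most $\lceil r/2\rceil+1$ decisions, which gives the bound on $S$.

Let $a_R$ denote the leaf bit $s_{c_1\cdots c_R}$. The utility is $(1+U)/2$, where
$$U=\sum_{t=0}^{R-1}(-1)^t\lambda_t\,a_t\,a_{t+1}\,\chi(c_{t+1},g_t),\qquad\lambda_t=(\ln D)^{3(t-R)}.$$
For large $D$, we have $|U|\le1/2$. A simulator call can be answered by reading one leaf.

Let $a_t^*=\operatorname{sgn}\xi_h(g_t)$. Put $\bar a_h=\frac1D\sum_g\operatorname{sgn}\xi_h(g)$ at internal nodes, and $\bar a_h=s_h$ at leaves. Finally, let
$$\mu=\frac{\lambda_0\Delta}{2\ell\sqrt D\ln D}=D^{-1/2-o(1)}.$$

**Lemma A.3.** *With probability $1-o(1)$ over the construction, $s_\emptyset\bar a_\emptyset\ge\Delta/2$ and $a^*$ is an equilibrium. Moreover, against the opponent's part of $a^*$, a player loses at least $2\mu$, in units of $U$, times the expected number of decisions at which she deviates.*

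*Proof.* We apply Hoeffding's inequality and a union bound over polynomially many events. With probability $1-o(1)$, no mean is truncated, $s_\emptyset\bar a_\emptyset\ge\Delta/2$, and for every internal $h$ and all $c$ and $g$,
$$\Big|\frac1D\sum_{g'}\chi(c,g')\operatorname{sgn}\xi_h(g')\Big|\le\frac{\ln D}{\sqrt D},\qquad
\Big|\frac1{D^2}\sum_{c'\in C}\chi(c',g)\,\bar a_{hc'}-\frac{\Delta_h\,\xi_h(g)}{\sqrt D\ln D}\Big|\le\frac{\ln D}D.\tag{A.4}$$
Here $\Delta_h=1$ if the children of $h$ are leaves, and $\Delta_h=\Delta$ otherwise.

For the first bound, given $s_h$, we average $D$ independent terms, and the average has mean $\pm\Delta/\sqrt D$. For the second, given $\xi_h$, the $D^2$ variables $\bar a_{hc'}$ are independent with means $\Delta_h\pi_h(c')$. In the absence of truncation, $\chi^\top\chi=DI$ gives the displayed center.

Suppose that the opponent follows $a^*$. Her actions then depend only on seeds, so the player's expected utility is a sum of separate linear terms, one for each of her decisions. Given her information, the coefficient of $a_t$ in $(-1)^tU$ is
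$$\frac{\lambda_t}{D^2}\sum_{c}\chi(c,g_t)\,\bar a_{hc}-\frac{\lambda_{t-1}}D\sum_g\chi(c_t,g)\operatorname{sgn}\xi_{h^-}(g),$$
where $h^-$ is the parent of $h$ and the second term is absent for $t=0$. By (A.4), the product of this coefficient with $a_t^*$ is at least
$$\lambda_t\Big(\frac{\Delta}{\ell\sqrt D\ln D}-\frac{\ln D}D-\frac1{\sqrt D(\ln D)^2}\Big)\ge\mu$$
for large $D$. Both claims follow. $\square$

**Completing the proof.** Let $D$ be the largest power of $4$ with $\varepsilon\le\mu\Delta/20$, so that $D=\varepsilon^{-2+o(1)}$. Suppose that an algorithm makes at most $Q$ calls in expectation on every game in the class.

If it plays, Lemma A.3 gives $\Pr[a_0\ne a_0^*]\le\varepsilon/\mu\le\Delta/20$. Hence $s_\emptyset\mathbb E\,a_0\ge\Delta/3$. Draw $g_0$, run the algorithm for at most $100Q/\Delta$ calls, and accept if it chooses $a_0=1$. For large $D$, this test has advantage at least $\Delta/4$.

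If it evaluates, run it on $U$ and on $U+\mu a_0/2$. By Lemma A.3, $a^*$ is an equilibrium of both games. After normalization, the values differ by $\mu\bar a_\emptyset/4$. This difference has sign $s_\emptyset$ and magnitude at least $\mu\Delta/8>2\varepsilon$. Stopping each run after $100Q$ calls, and taking medians of a constant number of runs, gives a test with $O(Q)$ queries and advantage at least $1/2$.

In both cases, Lemma A.2 forces $Q=\Omega(q^R)=\varepsilon^{-2R(1-\kappa)+o(1)}$. Taking $\kappa<\gamma/(2R)$ proves the theorem. $\square$

### A.2 Theorem 5.3

By linearity, we may assume that $y$ is pure. Draw the table, the solver's coins, and the indices $\iota=(j_1,d_1,\dots,d_r)$ and $j_2$, all independently. Let $Z=(Z_0,\dots,Z_r)$ be the seeds that P1 sees at these indices. Let $W$ be the remaining seeds, namely the hidden seed and P2's private seeds. The pair $(Z,W)$ has the law of the seeds of $G$.

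Given the seeds and $y$, each of P1's messages is determined by her earlier actions. Let $L(Z,W)$ be the set of complete transcripts that can result. The seeds and the transcript determine the utility.

Write $f_\tau=x_\Gamma(\iota,\tau)$. Since $x_\Gamma$ is defined on all transcripts of $G$, the $f_\tau$ sum to $1$ over $L(z,v)$ for *any* seed values $(z,v)$.

We compare three joint laws of the seeds and P1's transcript.

1. Under $\mathsf P$, the players play $x_\Gamma$ and $y$ in $\Gamma$. Given the seeds, a transcript $\tau\in L$ has probability $\mathbb E[f_\tau\mid Z,W]$.
2. Under $\mathsf R$, the seeds $W$ are replaced by a fresh independent copy $W'$, while P1 still follows $x_\Gamma$ at $\iota$. Given the seeds, $\tau\in L$ has probability $\mathbb E[f_\tau\mid Z]$.
3. Under $\mathsf Q$, the players play $\bar x$ and $y$ in $G$.

The expected utility is $\mathbb E\,u_\Gamma(x_\Gamma,y)$ under $\mathsf P$, and $u(\bar x,y)$ under $\mathsf Q$. The theorem therefore follows from the next two lemmas.

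**Lemma A.5.** $\mathrm{TV}(\mathsf P,\mathsf R)\le\eta_1$.

*Proof.* Fix $\tau$ and write $f=f_\tau$. Let $W^{(j)}$ be the value that $W$ would take if $j_2$ were $j$. The variables $W^{(1)},\dots,W^{(k)}$ are i.i.d. and independent of $(\iota,Z)$. Put
$$\phi_j=\mathbb E[f\mid\iota,Z,W^{(j)}]-\mathbb E[f\mid\iota,Z].$$
Conditionally on $(\iota,Z)$, these are projections of $f$ onto mutually orthogonal spaces of mean-zero functions. Bessel's inequality and $0\le f\le1$ give
$$\sum_j\mathbb E[\phi_j^2\mid\iota,Z]\le\operatorname{Var}(f\mid\iota,Z)\le\mathbb E[f\mid\iota,Z].$$

Let $e_\tau=\mathbb E[f\mid Z,W]-\mathbb E[f\mid Z]$. The index $j_2$ is uniform and independent of the table, the coins, and $\iota$. Also, $W$ is independent of $(\iota,Z)$. Hence $e_\tau=\mathbb E[\phi_{j_2}\mid Z,W]$, and Jensen's inequality gives
$$\mathbb E[e_\tau^2\mid Z]\le\mathbb E[f_\tau\mid Z]/k.$$
By Cauchy–Schwarz,
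$$2\,\mathrm{TV}(\mathsf P,\mathsf R)=\mathbb E\sum_{\tau\in L}|e_\tau|\le\Big(\mathbb E\sum_{\tau\in L}\mathbb E[f_\tau\mid Z]\Big)^{1/2}\Big(\sum_\tau\mathbb E\frac{e_\tau^2}{\mathbb E[f_\tau\mid Z]}\Big)^{1/2}\le\sqrt{\frac Sk}.$$
The first factor equals $1$, and the last sum has at most $S$ terms. Terms with zero denominator have $e_\tau=0$ and are omitted. $\square$

**Lemma A.6.** $\mathrm{TV}(\mathsf R,\mathsf Q)\le\eta_2$.

*Proof.* Let $\tau_{<t}$ be the transcript before phase $t$, and $\tau_{\le t}$ the transcript through phase $t$. For a transcript $\tau'$ that ends by phase $t$, define
$$X_t(\tau')=\mathbb E[x_\Gamma(\iota,\tau')\mid Z_{\le t}].$$
The table entries are independent of one another and of the indices. So overwriting entries, as in Algorithm 5.2, is the same as conditioning on $Z_{\le t}$.

A trial is therefore accepted with probability $X_t(\tau_{<t})$. The accepted strategy then produces each consistent extension $\tau_{\le t}$ with probability
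$$X_t(\tau_{\le t})\,/\,X_t(\tau_{<t}).$$
If the denominator is zero, we define $\bar x$ to play uniformly.

Under $\mathsf R$, given $(W',Z_{\le t})$, consistent transcripts $\tau_{<t}$ and $\tau_{\le t}$ have probabilities $X_t(\tau_{<t})$ and $X_t(\tau_{\le t})$. Thus $\mathsf R$ and $\mathsf Q$ have the same conditional law for the play in each phase.

They differ only in that, under $\mathsf Q$, the new seed $Z_t$ is independent of the past. Its marginal law is the same under both. The chain rule gives
$$\mathrm{KL}(\mathsf R\,\|\,\mathsf Q)=\sum_{t=1}^rI(Z_t;\,W',Z_{<t},\tau_{<t}),$$
where all mutual informations are computed in the experiment that defines $\mathsf R$.

Let $B_t[d]=(c_t[d],p^1_t[j_1,d])$, so that $Z_t=B_t[d_t]$. Define
$$Y=(W',\iota,Z_0),\qquad Y_t=(W',j_1,Z_0,d_{<t},B_{<t}).$$
The variable $Y_t$ determines $(W',Z_{<t})$. The $m$ entries of $B_t$ are independent of one another and of $Y_t$. The indices $d_{\ge t}$ are uniform and independent of $(B_t,Y_t,\tau_{<t})$. Therefore
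$$\begin{aligned}
I(Z_t;W',Z_{<t},\tau_{<t})&\le\frac1m\sum_{d}I(B_t[d];Y_t,\tau_{<t})\le\frac1mI(B_t;Y_t,\tau_{<t})\\
&=\frac1mI(B_t;\tau_{<t}\mid Y,B_{<t})\le\frac1mI(B_t;\tau\mid Y,B_{<t}).
\end{aligned}$$
The first step conditions on $d_t$. The second is superadditivity of information for independent entries. The third uses the independence of $B_t$ from $Y_t$, and that of $d_{\ge t}$.

Summing over $t$ by the chain rule,
$$\mathrm{KL}(\mathsf R\,\|\,\mathsf Q)\le\frac1mI(B_1,\dots,B_r;\tau\mid Y)\le\frac{\ln S}m.$$
Pinsker's inequality completes the proof. $\square$

### A.3 Proposition 5.4

Again take $y$ pure, and abbreviate $X_t=X_t(\tau_{<t})$. Under $\mathsf R$, given $(W',Z_{\le t})$, the transcript $\tau_{<t}$ takes at most $S$ values, each with probability equal to the corresponding $X_t$. Hence
$$\mathbb E_{\mathsf R}[1/X_t]\le S,\qquad\mathbb E_{\mathsf R}(1-X_t)^K\le S\max_{0\le x\le1}x(1-x)^K\le S/K.$$

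In rejection sampling, the number of trials is independent of the accepted sample. Phase $0$ always accepts at once. So the probability that the unlimited algorithm ever needs more than $K$ trials in a phase is at most
$$\mathbb E_{\mathsf Q}\min\Big\{1,\sum_{t=1}^r(1-X_t)^K\Big\}\le\eta_2+rS/K,$$
by Lemma A.6. The limited and unlimited algorithms can be coupled to agree outside that event. This proves the first claim.

It also shows that the law of the limited algorithm is within $2\eta_2+rS/K$ of $\mathsf R$ in total variation. Given the past, the expected number of trials in phase $t$ is at most $\min\{K,1/X_t\}$. Its expectation is at most $S+K(2\eta_2+rS/K)$, as claimed. $\square$

### A.4 Theorem 6.1

The parameters give $\eta_1,\eta_2\le\varepsilon/12$ and $rS/K\le\varepsilon/6$. Every strategy $y$ of $G$ is a strategy of $\Gamma$, so $u_\Gamma(x_\Gamma,y)\ge u^*_\Gamma-\varepsilon/12$. By Theorem 5.3 and Proposition 5.4, P1 obtains at least
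$$\mathbb E\,u^*_\Gamma-\varepsilon/12-\eta_1-2\eta_2-rS/K\ge\mathbb E\,u^*_\Gamma-\varepsilon/2$$
against every $y$. The law of $\Gamma$ is the same for both players, so P2 likewise concedes at most $\mathbb E\,u^*_\Gamma+\varepsilon/2$. The Nash gap is therefore at most $\varepsilon$.

Each phase uses at most $(r+1)S+K\varepsilon/6\le3(r+1)S$ trials in expectation. Each trial uses at most $S^2k^2m^r$ calls. $\square$

### A.5 Theorem 6.2 and Corollary 6.3

Apply Theorem 5.3 to each player with an exact solver. This gives $|\mathbb E\,u^*_\Gamma-u^*|\le\eta$.

Next let $\hat b=\max_{x'}u_\Gamma(x',y)$ and $b=\max_{x'}u(x',y)$. A best response in $G$ is a strategy of $\Gamma$, so $\mathbb E\,\hat b\ge b$. Theorem 5.3, with $\mathrm{Solve}$ returning a best response to $y$, gives $\mathbb E\,\hat b\le b+\eta$. The symmetric bounds hold for the best response to $x$.

It remains to show concentration. Strategies of $\Gamma$ are functions of indices and transcripts, so the strategy sets do not depend on the table. Split the table into independent blocks. Changing one block changes the play only at the indices that use it, so it changes $u^*_\Gamma$ and both best-response values by at most the probability of those indices. The blocks are:

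1. $2k$ blocks, each holding all private entries of one hand, with effect $1/k$;
2. $k^2$ hidden entries, each with effect $1/k^2$;
3. $rm$ public entries, each with effect $1/m$.

The squared effects sum to at most $3/k+r/m$. By McDiarmid's inequality, each one-sided deviation of size $\rho$ has probability at most $\delta/4$. Part (1) uses two such events and part (2) uses four.

For the corollary, take $k=O(S/\varepsilon^2)$ and $m=O((r+\ln S)/\varepsilon^2)$ in part (1) to evaluate, and use Theorem 6.1 to play. Both cost $O(\varepsilon^{-2r-4})$ for fixed $r$ and $S$. Theorem 4.2 is the matching lower bound. $\square$

### A.6 Theorem 7.2

Fix a player and an information set $(z,\tau)$ with $A(\tau)\ge2$ actions. The profile $\sigma^s$ depends only on $\omega^1,\dots,\omega^{s-1}$. Since the seeds are independent, overwriting by $z$ is the same as conditioning on $z$. Hence the counterfactual value of action $a$ under $\sigma^s$ is
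$$\Pr[z]\cdot\mathbb E\big[\hat q^{\,s}(z,\tau,a)\mid\omega^1,\dots,\omega^{s-1}\big].$$

Regret matching has regret at most $\sqrt{A(\tau)T}$ on the estimates. After dividing out $\Pr[z]$, the true cumulative regret vector differs from the estimated one by a martingale. Each coordinate of each increment has second moment at most $1$. The martingale therefore has expected Euclidean norm at most $\sqrt{A(\tau)T}$. So the expected positive counterfactual regret at $(z,\tau)$ is at most $2\Pr[z]\sqrt{A(\tau)T}$.

Summing over $z$ removes the factor $\Pr[z]$. The player's transcripts form a tree with at most $S$ leaves, so $\sum_\tau A(\tau)\le2S$, where the sum is over $\tau$ with $A(\tau)\ge2$. Using $\sqrt{A(\tau)}\le A(\tau)/\sqrt2$, the expected total regret is at most $3S\sqrt T$. The gain from any fixed deviation is thus at most $3S/\sqrt T\le\varepsilon$.

For the cost, consider the player doing the computation. Call a value of a seed *relevant* if that seed takes the value in one of the scenarios, or if she has observed it in the real game. Each seed has at most $T+1$ relevant values. An estimate at an information set with relevant seeds refers to $\sigma^s$ only at information sets with relevant seeds. So she need not compute anything else.

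Each of the $n$ players has at most
$$\sum_{t=0}^r(T+1)^{2t+1}\le2(T+1)^{2r+1}$$
relevant seed lists $z$. For each such $z$ and each $s$, one traversal that tries all of that player's actions yields all her nonzero estimates at $z$. The other players' actions are fixed by the numbers in $\omega^s$, so the traversal takes at most $S$ calls. The total is at most $2nS(T+1)^{2r+2}$. $\square$
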